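\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage[a4paper]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand*{\R}{\mathbb{R}}
\newcommand*{\N}{\mathbb{N}}
\newcommand*{\HH}{\mathbb{H}}
\newcommand*{\de}{\partial}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\loc}{\mathrm{loc}}
\newcommand*{\even}{\mathrm{even}}
\newcommand*{\dimH}{\dim_{\mathcal H}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A short proof of the $C^\infty$ partial regularity\\ of the singular set in the obstacle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

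\begin{document}
\maketitle

\begin{abstract}
Franceschini and Zato\'n proved that, after removing a set of Hausdorff dimension at most $n-2$ (a countable set if $n=2$), the singular set in the classical obstacle problem lies locally on one $C^\infty$ hypersurface, and that the solution has uniform Taylor expansions of all orders at the remaining points. We give a short proof of the full statement. The Lipschitz estimates, higher order frequency formulas and barriers of the original argument are replaced by one linear identity for the Newtonian potential of the contact set.
\end{abstract}

\section{Introduction}

\subsection{The classical obstacle problem}
Let an elastic membrane be stretched over a smooth obstacle with negative Laplacian. At equilibrium, the height $u$ of the membrane above the obstacle is of class $C^{1,1}_\loc$ and satisfies
\begin{equation}\label{eq:obstacle}
\begin{cases}
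\Delta u=f\chi_{\{u>0\}}&\text{in }B_1\subseteq\R^n,\\
u\ge0&\text{in }B_1,
\end{cases}
\end{equation}
with $f$ smooth and positive. Caffarelli \cite{C77,C98} showed that the free boundary $\de\{u>0\}$ has two kinds of points. At a \emph{regular} point the contact set $\{u=0\}$ has density $1/2$, and nearby the free boundary is a hypersurface. At a \emph{singular} point the density is zero. We are concerned with the set $\Sigma$ of singular points.

\subsection{The singular set: examples and known results}
The set $\Sigma$ need not be a manifold. If $g\ge0$ is smooth with small Hessian, then $x_n^2+g(x_1,\dots,x_{n-1})$ solves \eqref{eq:obstacle} for a suitable $f$, and its singular set $\{x_n=g=0\}$ is an arbitrary closed subset of a hyperplane. Schaeffer \cite{Sch77} gave examples in which, moreover, the contact set has interior. One therefore looks for smooth manifolds that \emph{contain} $\Sigma$, and these come from expansions of $u$.
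\begin{itemize}
\item Caffarelli \cite{C98} proved a second order expansion at every singular point, and deduced a $C^1$ covering. Weiss \cite{W99} and Monneau \cite{M03} approached this through monotonicity formulas. Colombo, Spolaor and Velichkov \cite{CSV18} obtained a logarithmic rate.
\item Figalli and Serra \cite{FS19} applied Almgren's frequency to the second order remainder, whose blow-ups in the top stratum solve the Signorini problem. This gave a $C^{1,1}$ covering outside a small set. Savin and Yu \cite{SY21} obtained nearby results for fully nonlinear equations, without monotonicity formulas.
\item Figalli, Ros-Oton and Serra \cite{FRS20} reached order $5-\eps$ outside a set of dimension $n-2$.
\item Franceschini and Zato\'n \cite{FZ25} reached every order. They prove Lipschitz estimates for the remainder of each order and derive the almost monotonicity of a truncated frequency. They then carry out several dimension reductions, according to the value and parity of the frequency. We know of no other proof of their theorem.
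\end{itemize}

\subsection{Main result}
We give a new proof of the main theorem of \cite{FZ25} (Theorem 1.1 there). No result of \cite{FS19,FRS20,FZ25} is used.

\begin{theorem}[Franceschini--Zato\'n]\label{thm:main}
Let $n\ge2$, let $f\in C^\infty(B_1)$ satisfy $f\ge\mu>0$, and let $u\in C^{1,1}_\loc(B_1)$ solve \eqref{eq:obstacle}. There is a set $\Sigma^\infty\subseteq\Sigma$, closed in $B_1$, with the following properties.
\begin{enumerate}[label={\upshape(\roman*)}]
\item $\dimH(\Sigma\setminus\Sigma^\infty)\le n-2$, and $\Sigma\setminus\Sigma^\infty$ is countable if $n=2$.
\item Near each of its points, $\Sigma^\infty$ is contained in one $C^\infty$ hypersurface.
\item For all $x\in\Sigma^\infty$ and $m\in\N$ there is a unique polynomial $P_{m,x}$ of degree at most $m$ such that
\begin{equation}\label{eq:expansion}
|u(x+h)-P_{m,x}(h)|\le C|h|^{m+1}\qquad\text{for }|h|\le r_0.
\end{equation}
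If $B_{2d}(x)\Subset B_1$, then $C$ and $r_0>0$ depend only on $n,m,\mu,d$ and $\|f\|_{C^{m+1}(B_{2d}(x))}$.
\item $\Delta P_{m+2,x}$ is the Taylor polynomial of order $m$ of $f$ at $x$, and the family $(P_{m,x})_{m\in\N}$ is smooth on $\Sigma^\infty$ in the sense of Whitney.
\end{enumerate}
\end{theorem}

The applications to monotone families of solutions given in \cite{FZ25} are not treated here.

\subsection{On the proof of the main result}
It suffices to study points where, after a normalization, $u=x_n^2+o(|x|^2)$. Put $L:=\{x_n=0\}$.

\subsubsection{Moments of the contact set}
Write $u=w+U$, where $U$ is the Newtonian potential of the measure $\sigma=f\chi_{\{u=0\}}\,dy$. Then $\Delta w=f$, so $w$ is smooth. Hence $u$ has an expansion of order $k$, in an averaged sense, as soon as
\[
M_k:=\int|y|^{2-n-k}\,d\sigma(y)<\infty .
\]
For even $k$ there is a $k$-homogeneous harmonic polynomial $Z_k$ which is positive on $L\setminus\{0\}$, and therefore on the contact set away from the origin. Testing $U$ against $Z_k$ on spheres detects $M_k$ with no cancellation. This is identity \eqref{eq:identity}, on which the whole proof rests.

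\subsubsection{Uniform estimates}
For even $k$, let $\Sigma^k$ be the set of points where $M_k<\infty$ and the expansion of order $k$ is a square up to that order. The identity bounds $M_k$ by the values on $L$ of the $k$-th term of the expansion. For a square, these values are determined by the lower order terms, which are in turn bounded by lower moments. H\"older's inequality then gives a universal bound for $M_k$.

\subsubsection{Blow-up analysis and dimension reduction}
At a point of $\Sigma^{k-2}\setminus\Sigma^k$ we subtract a suitable approximate square from $u$. Testing against $Z_{k-2}$ and $Z_k$ gives a lower bound for the remainder which matches the elementary upper bound. So the remainder is doubling at all small scales, and its blow-ups give nonzero solutions $q$ of the Signorini problem. We do not need $q$ to be homogeneous. The identity with $k=2$, centered at nearby singular points, shows that these accumulate only on $\{q=|\nabla q|=0\}\cap L$, a set of dimension at most $n-2$. Almgren's frequency enters only through this last classical fact about exact Signorini solutions.

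\subsubsection{Ideas taken from earlier work}
Approximation by squares comes from \cite{FRS20,FRS24,FZ25}, and linearization to the Signorini problem from \cite{FS19}. Newtonian kernels with a Taylor polynomial removed are a standard tool for global solutions, see \cite{KM96}.

Harmonic polynomials with a sign on $L$ serve as test functions in \cite[Lemma 1.3.4]{GP09}, \cite[Lemma 4.14]{FRS20}, \cite[Section 6.1]{FZ25} and \cite{SY21,K26}, where they are used to study even frequencies. Franceschini and Savin \cite{FSa24} use an axially symmetric test function to exclude Signorini frequencies in $(2m,2m+1)$, and their note suggested our approach. That a sign condition on a hyperplane yields unique continuation is an idea of Baouendi and Rothschild \cite{BR93}. The dimension reduction is Federer's, and squaring the complex gradient in the plane is a classical device, cf.\ \cite{L72}. Our contribution is to obtain both the uniform estimates and the doubling property directly from the linear identity.

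\subsection{Structure of the paper}
Section \ref{sec:prelim} collects the classical facts that we use. Section \ref{sec:potential} contains the linear identity, Section \ref{sec:uniform} the uniform estimates, and Section \ref{sec:blowup} the blow-up analysis. Theorem \ref{thm:main} is proved in Section \ref{sec:size}. Appendix \ref{sec:appendix} checks how Caffarelli's modulus of continuity depends on $f$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $x=(x',x_n)$, $L=\{x_n=0\}$ and $S'=\de B_1\cap L$. A function is \emph{even} if it is even in $x_n$, and $v^\even$ is the even part of $v$. The space of $j$-homogeneous harmonic polynomials is $\HH_j$. For a homogeneous polynomial $Q$ and a function $v$ we set
\[
\|Q\|:=\max_{\de B_1}|Q|,\qquad [v]_r:=\fint_{\de B_r}|v| .
\]
If $Q_0,Q_1,\dots$ are homogeneous of degrees $0,1,\dots$, then $Q_{\le m}:=Q_0+\dots+Q_m$. A polynomial $T$ of degree at most $m$ is the \emph{expansion of order $m$} of $v$ at $x$ if $[v(x+\cdot)-T]_r=o(r^m)$ as $r\downarrow0$. There is at most one such $T$.

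\subsection{Known results}
The following theorem is due to Caffarelli \cite{C77,C98}. For nonconstant $f$ see also \cite{M03,FGS15}. The dependence of $\omega$ on $f$ is verified in Appendix \ref{sec:appendix}.

\begin{theorem}\label{thm:caffarelli}
Let $u$ solve \eqref{eq:obstacle} with $f\ge\mu$ locally Lipschitz. Let $x\in\de\{u>0\}$ and $B_{2d}(x)\Subset B_1$. The following holds, with $C$ and $\omega$ depending only on $n,\mu,d$ and $\|f\|_{C^{0,1}(B_{2d}(x))}$.
\begin{enumerate}[label={\upshape(\roman*)}]
\item $\|u\|_{C^{1,1}(B_d(x))}\le C$, and $\sup_{B_r(x)}u\ge r^2/C$ for $r\le d$.
\item As $r\downarrow0$, the functions $r^{-2}u(x+r\,\cdot)$ converge in $C^1_\loc$. At a regular point the limit is $\frac12f(x)(e\cdot h)_+^2$ with $|e|=1$. If $x\in\Sigma$, it is a quadratic form $p_x\ge0$ with $\Delta p_x=f(x)$.
\item $\Sigma$ is closed in $B_1$ and $x\mapsto p_x$ is continuous on it. The stratum $\Sigma_j:=\{x\in\Sigma:\dim\{p_x=0\}=j\}$ is locally contained in a $j$-dimensional $C^1$ manifold.
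\item If $x\in\Sigma$, then $|u(x+h)-p_x(h)|\le\omega(|h|)|h|^2$ for $|h|\le d$, where $\omega(0^+)=0$.
\end{enumerate}
\end{theorem}

In particular $\Sigma_{n-1}$ is closed in $B_1$, while $\Sigma\setminus\Sigma_{n-1}$ has dimension at most $n-2$ and is countable if $n=2$. We also need two standard lemmas.

\begin{lemma}\label{lem:sup}
Let $\kappa\ge0$. If $v\in C(B_{2r})$ is superharmonic, and harmonic in $\{v>\kappa\}$, then $\sup_{B_r}|v|\le\kappa+2^n\fint_{B_{2r}}|v|$.
\end{lemma}
\begin{proof}
Both $-v$ and $(v-\kappa)_+$ are subharmonic. Apply the mean value inequality in balls of radius $r$.
\end{proof}

\begin{lemma}\label{lem:federer}
Let $X\subseteq\R^n$ and $\beta\ge0$. Suppose that for every $x\in X$, every sequence $r_\ell\downarrow0$ has a subsequence with the following property: all limit points of sequences $z_\ell\in(X-x)/r_\ell$ lie in one closed set $K$ with $\dimH K\le\beta$. Then $\dimH X\le\beta$.
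\end{lemma}
\begin{proof}
Suppose $\mathcal H^s(X)>0$ for some $s>\beta$. By the density theorem for Hausdorff content \cite[2.10.19(2)]{F69}, there are $x\in X$, $c>0$ and $r_\ell\downarrow0$ such that the sets $X_\ell:=\overline{B_1}\cap(X-x)/r_\ell$ satisfy $\mathcal H^s_\infty(X_\ell)\ge c$. Pass to the subsequence in the hypothesis. Since $\mathcal H^s(K)=0$, there is an open set $O\supseteq K$ with $\mathcal H^s_\infty(O)<c$. But $X_\ell\subseteq O$ for large $\ell$, a contradiction.
\end{proof}

\subsection{The Signorini problem}
A function $q\in H^1_\loc(\R^n)$ is a \emph{Signorini solution} if $q\ge0$ on $L$ and
\begin{equation}\label{eq:signorini}
\int\nabla q\cdot\nabla\varphi\ge0\quad\text{for all compactly supported $\varphi\in H^1$ with $q+\varphi\ge0$ on $L$.}
\end{equation}
On $L$, derivatives of $q$ are taken from the side $x_n>0$. For the next statement see \cite{AC04,ACS08} or \cite[Chapter 9]{PSU12}. Part (ii) is the usual consequence of (i) and of Almgren's formula \cite[Lemma 1]{ACS08}.

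\begin{proposition}\label{pro:signorini}
Let $q$ be an even Signorini solution.
\begin{enumerate}[label={\upshape(\roman*)}]
\item $q$ is harmonic off $L$, and $\|q\|_{C^{1,1/2}(B_1\cap\{x_n\ge0\})}\le C(n)\|q\|_{L^2(B_2)}$. On $L$ we have $q\ge0$, $\de_nq\le0$ and $q\,\de_nq=0$. Thus $-\Delta q=2|\de_nq|\,\mathcal H^{n-1}|_L$.
\item Let $q\not\equiv0$, $z\in L$, $q(z)=0$ and $r_\ell\downarrow0$. Along a subsequence, positive multiples of $q(z+r_\ell\,\cdot)$ converge in $C^1_\loc(\{x_n\ge0\})$ to a nonzero, homogeneous, even Signorini solution.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{lem:sigmaq}
If $q\not\equiv0$ is an even Signorini solution, then the closed set $\Sigma(q):=\{x\in L:q(x)=|\nabla q(x)|=0\}$ has dimension at most $n-2$.
\end{lemma}
\begin{proof}
If $q_0$ is a blow-up at $z\in\Sigma(q)$ as in (ii), then the limit points of $(\Sigma(q)-z)/r_\ell$ lie in $\Sigma(q_0)$. By Lemma \ref{lem:federer} it therefore suffices, in each dimension, to consider homogeneous $q$. If $n=2$ then $\Sigma(q)\subseteq\{0\}$, since otherwise $q$ has zero Cauchy data on a half-line. If $n\ge3$, Euler's relation shows that a blow-up $q_0$ at $z\ne0$ satisfies $z\cdot\nabla q_0=0$. So $q_0$ is a solution in $n-1$ variables, and $\dimH\Sigma(q_0)\le1+(n-3)$ by induction. Now apply Lemma \ref{lem:federer} to $\Sigma(q)\setminus\{0\}$.
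\end{proof}

\section{The potential of the contact set}\label{sec:potential}
In this section and the next, the constants $C,c>0$ depend only on $n$ and on the degrees involved.

\subsection{Expansions of potentials}
Let $G$ be the fundamental solution, $-\Delta G=\delta_0$. For $y\neq0$, let $G_j(\cdot,y)\in\HH_j$ be the term of degree $j$ in the Taylor series of $G(\cdot-y)$ at the origin. Put $R_j(x,y):=G(x-y)-G_{\le j}(x,y)$. For $j\ge1$ and $r>0$ we have
\begin{equation}\label{eq:kernel}
\|G_j(\cdot,y)\|\le C|y|^{2-n-j},\qquad [R_j(\cdot,y)]_r\le C|y|^{2-n}\min\Big\{\frac{r^j}{|y|^j},\frac{r^{j+1}}{|y|^{j+1}}\Big\}.
\end{equation}
Indeed, $G_j$ and $R_j$ are $(2-n)$-homogeneous in $(x,y)$, also when $n=2$, so we may take $|y|=1$. For $r\le\frac12$ use Taylor's theorem. For $r\ge\frac12$ use that $[G(\cdot-y)]_r\le Cr$, which holds because the singularity of $G$ is integrable on spheres.

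Let $\sigma\ge0$ be a measure on $B_1$ with bounded density. We define
\[
U:=G*\sigma,\qquad M_j:=\int|y|^{2-n-j}\,d\sigma(y),\qquad U_j:=\int G_j(\cdot,y)\,d\sigma(y)\in\HH_j ,
\]
the last one when $M_j<\infty$. Note that $M_j$ is nondecreasing in $j$.

\begin{lemma}\label{lem:expansion}
Let $m\ge2$ and $M_m<\infty$. Then $\|U_j\|\le CM_j$ for $1\le j\le m$, and
\[
[U-U_{\le m-1}]_r+[U-U_{\le m}]_r\le CM_mr^m\qquad\text{for all }r>0.
\]
Moreover $[U-U_{\le m}]_r=o(r^m)$ as $r\downarrow0$.
\end{lemma}
\begin{proof}
We have $U-U_{\le j}=\int R_j(\cdot,y)\,d\sigma(y)$. Integrate \eqref{eq:kernel}, and use dominated convergence for the last claim.
\end{proof}

\subsection{The linear identity}
Let $j\ge2$ be even. We define $Z_j\in\HH_j$ by
\[
\int_{\de B_1}Z_jH=\fint_{S'}H\quad\text{for all }H\in\HH_j,\qquad\text{and set}\qquad \langle v\rangle_{j,r}:=\int_{\de B_1}v(r\,\cdot)\,Z_j .
\]
By uniqueness, $Z_j$ is invariant under all orthogonal maps preserving $L$. In particular it is even, so $|\langle v\rangle_{j,r}|\le C[v^\even]_r$. By orthogonality of spherical harmonics, $\langle\cdot\rangle_{j,r}$ vanishes on $\HH_i$ for $i\ne j$.

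The invariance also shows that $Z_j$ is constant on $S'$. Taking $H=Z_j$, we see that this constant is $\int_{\de B_1}Z_j^2$. Taking $H=\re(x_1+ix_n)^j$, which equals $x_1^j\ge0$ on $L$, we see that $Z_j\neq0$. Hence there is $\delta_j>0$ such that
\begin{equation}\label{eq:positive}
Z_j(y)\ge c|y|^j\qquad\text{whenever }|y_n|\le\delta_j|y| .
\end{equation}

\begin{lemma}\label{lem:identity}
Let $j\ge2$ be even and $c_j:=1/(n-2+2j)$. For all $r>0$,
\begin{equation}\label{eq:identity}
r^{-j}\langle U\rangle_{j,r}=c_j\int\frac{Z_j(y)}{\max\{r,|y|\}^{n-2+2j}}\,d\sigma(y).
\end{equation}
If $\sigma$ is supported in the cone $\{|y_n|\le\delta_j|y|\}$ and $M_j<\infty$, then
\begin{equation}\label{eq:signs}
\fint_{S'}U_j\ge cM_j\qquad\text{and}\qquad\langle U-U_j\rangle_{j,r}\le-c\,r^j\int_{B_{r/2}}|y|^{2-n-j}\,d\sigma(y).
\end{equation}
\end{lemma}
\begin{proof}
The function $c_jZ_j(y)\max\{1,|y|\}^{2-n-2j}$ is continuous and harmonic off $\de B_1$, and its radial derivative jumps by $-Z_j$ across $\de B_1$. So it has the same Laplacian as $\int_{\de B_1}G(\theta-y)Z_j(\theta)\,d\theta$. Both functions vanish at infinity, hence they coincide. Rescaling and integrating in $\sigma$ gives \eqref{eq:identity}.

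If $M_j<\infty$, we let $r\downarrow0$ in \eqref{eq:identity} and use Lemma \ref{lem:expansion} to get
\[
\fint_{S'}U_j=c_j\int Z_j(y)|y|^{2-n-2j}\,d\sigma(y).
\]
With \eqref{eq:positive}, this gives the first inequality. The left hand side equals $r^{-j}\langle U_j\rangle_{j,r}$ for every $r$. Subtracting from \eqref{eq:identity} and using \eqref{eq:positive} again gives the second.
\end{proof}

\subsection{Normalized solutions}\label{subsec:normalized}
Fix an even integer $k\ge2$. Let $\delta=\delta(n,k)\in(0,1)$ be smaller than $\delta_2,\delta_4,\dots,\delta_k$; its value will be fixed in Proposition \ref{pro:uniform}. We call a solution of \eqref{eq:obstacle} \emph{normalized} if $0\in\Sigma_{n-1}$, $p_0=x_n^2$, and
\begin{equation}\label{eq:normalized}
|u(x)-x_n^2|\le\delta^2|x|^2\ \text{ in }B_1,\qquad\|f-2\|_{C^{k-1}(B_1)}\le\delta .
\end{equation}
Let $u$ be any solution, $x_\circ\in\Sigma_{n-1}$ and $B_{2d}(x_\circ)\Subset B_1$. By Theorem \ref{thm:caffarelli}(iv), a rotation of
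\begin{equation}\label{eq:rescale}
\frac{2}{f(x_\circ)\rho^2}\,u(x_\circ+\rho\,\cdot)
\end{equation}
is normalized, for some $\rho>0$ depending only on $n,k,\mu,d$ and $\|f\|_{C^{k-1}(B_{2d}(x_\circ))}$.

For a normalized solution we always take
\[
\sigma:=f\chi_{\{u=0\}\cap B_1}\,dy,\qquad w:=u-U .
\]
By \eqref{eq:normalized}, $\sigma$ is supported in $\{|y_n|\le\delta|y|\}$. Since $\Delta w=f$, the function $w$ is smooth in $B_1$. We denote by $w_j$ the term of degree $j$ in its Taylor series at $0$. If $m\geq2$ and $M_m<\infty$, then by Lemma \ref{lem:expansion} the expansion of order $m$ of $u$ at $0$ exists and equals
\begin{equation}\label{eq:T}
T_{\le m},\qquad\text{where }T_j:=w_j+U_j .
\end{equation}
By uniqueness of expansions, $T_{\le2}=x_n^2$.

\begin{lemma}\label{lem:M2}
If $u$ is normalized, then $\|w-x_n^2\|_{C^k(B_{1/2})}\le C\delta$ and $M_2\le C\delta$, with $C$ independent of $\delta$.
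\end{lemma}
\begin{proof}
Integrating $|G|$ over the slab $B_1\cap\{|y_n|\le\delta\}$ gives $|U|\le C\delta$ in $B_1$. So $|w-x_n^2|\le C\delta$ in $B_1$. Since $\Delta(w-x_n^2)=f-2$, the first bound follows from Schauder estimates. By \eqref{eq:positive}, \eqref{eq:identity} and monotone convergence,
\[
cM_2\le\lim_{r\downarrow0}r^{-2}\langle u-w\rangle_{2,r}=\int_{\de B_1}(x_n^2-w_2)Z_2\le C\delta.\qedhere
\]
\end{proof}

\section{The sets \texorpdfstring{$\Sigma^k$}{Sigma k} and uniform estimates}\label{sec:uniform}

\subsection{Completing the square}
A polynomial $Q$ is a \emph{square to order $m$} if $Q=A^2+O(|x|^{m+1})$ for some polynomial $A$. Suppose that $Q=x_n^2+Q_3+\dots+Q_m$, with $m\ge2$. Then we can take $A=x_n+A_2+\dots+A_{m-1}$, and the condition reads
\begin{equation}\label{eq:recursion}
2x_nA_{j-1}=Q_j-\sum_{i=2}^{j-2}A_iA_{j-i}\qquad\text{for }3\le j\le m .
\end{equation}
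This determines $A$, which we call the \emph{root} of $Q$.

\begin{lemma}\label{lem:square}
Let $Q=x_n^2+Q_3+\dots+Q_m$ be a square to order $m$, with root $A$. Let $t\ge1$ satisfy $\|Q_j\|\le t^{j-2}$ for $3\le j\le m$. Then:
\begin{enumerate}[label={\upshape(\roman*)}]
\item $\|A_i\|\le Ct^{i-1}$ for $2\le i\le m-1$.
\item For every $(m+1)$-homogeneous polynomial $Q_{m+1}$ there is a unique even $E\in\HH_{m+1}$ such that $Q+Q_{m+1}-E$ is a square to order $m+1$. Its root has the form $A+A_m$, and
\[
\max_{S'}|Q_{m+1}-E|\le Ct^{m-1},\qquad\|A_m\|\le C\big(\|Q_{m+1}\|+t^{m-1}\big).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from \eqref{eq:recursion} by induction. For (ii), we need $Q_{m+1}-E-\sum_{i=2}^{m-1}A_iA_{m+1-i}$ to be divisible by $x_n$, and this prescribes $E$ on $L$. Every polynomial $g(x')$ has exactly one even harmonic extension, namely $\sum_i(-1)^ix_n^{2i}\Delta^ig/(2i)!$. The bounds follow from (i).
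\end{proof}

\subsection{A universal bound for the moments}

\begin{definition}\label{def:sigmak}
For even $k\ge2$, let $\Sigma^k$ be the set of points $x\in\Sigma_{n-1}$ such that
\[
\int_{\{u=0\}}|y-x|^{2-n-k}\,dy<\infty
\]
and the expansion of order $k$ of $u$ at $x$ is a square to order $k$. Let $\Sigma^\infty$ be the intersection of all these sets.
\end{definition}

Both conditions are invariant under \eqref{eq:rescale}. For a normalized solution and $x=0$, the first one says that $M_k<\infty$, so the expansion exists by \eqref{eq:T}. By Lemma \ref{lem:M2},
\[
\Sigma_{n-1}=\Sigma^2\supseteq\Sigma^4\supseteq\dots\supseteq\Sigma^\infty .
\]

\begin{proposition}\label{pro:uniform}
Let $k\ge2$ be even and let $\delta(n,k)$ be small enough. If $u$ is normalized and $0\in\Sigma^k$, then
\[
M_k\le C,\qquad\|T_j\|\le C\ \text{ for }j\le k,\qquad|u(x)-T_{\le k-1}(x)|\le C|x|^k\ \text{ in }B_{1/4}.
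\]
\end{proposition}
\begin{proof}
For $k=2$ this follows from \eqref{eq:normalized} and Lemma \ref{lem:M2}. Let $k\ge4$, and let $t\ge1$ be the least number such that $\|T_j\|\le t^{j-2}$ for $3\le j\le k-1$. Since $T_{\le k}$ is a square to order $k$, Lemma \ref{lem:square}(ii) holds for $Q=T_{\le k-1}$ and $Q_k=T_k$ with $E=0$. So \eqref{eq:signs} and Lemma \ref{lem:M2} give
\[
cM_k\le\fint_{S'}U_k=\fint_{S'}(T_k-w_k)\le Ct^{k-2}.
\]
On the other hand, for $3\le j\le k-1$ we have $\|T_j\|\le C(1+M_j)$. By H\"older's inequality and Lemma \ref{lem:M2},
\[
M_j^{\frac{k-2}{j-2}}\le M_2^{\frac{k-j}{j-2}}M_k\le C\delta^{1/k}M_k .
\]
Therefore $M_k\le Ct^{k-2}\le C+C\delta^{1/k}M_k$, with $C$ independent of $\delta$. As $M_k$ is finite, a small $\delta$ gives $M_k\le C$. The bounds on $T_j$ follow.

By Lemma \ref{lem:square}(i), the root $A$ of $T_{\le k-1}$ has bounded coefficients. Hence $P:=w+U_{\le k-1}$ satisfies
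\[
|P-T_{\le k-1}|+|P-A^2|\le C|x|^k\qquad\text{in }B_{1/2}.
\]
Let $r\le1/4$. The function $v:=u-P=U-U_{\le k-1}$ is superharmonic, and harmonic in $\{u>0\}$. On $\{u=0\}\cap B_{2r}$ we have $v=-P\le Cr^k$. By Lemma \ref{lem:expansion}, $\fint_{B_{2r}}|v|\le Cr^k$. So Lemma \ref{lem:sup} gives $|v|\le Cr^k$ in $B_r$, which proves the last claim.
\end{proof}

\section{Higher order blow-ups}\label{sec:blowup}
In this section $k\ge4$ is even, $u$ is normalized, and $0\in\Sigma^{k-2}\setminus\Sigma^k$. Constants may now depend on $u$.

\subsection{Doubling of the remainder}

\begin{proposition}\label{pro:doubling}
For all small $r>0$ there are a harmonic polynomial $H^r$, a polynomial $A^r$ and a number $\eps_r>0$ such that the functions
\[
v^r:=\frac{(U-H^r)(r\,\cdot)}{\eps_r},\qquad a^r:=\frac{A^r(r\,\cdot)}{r},\qquad g^r:=\frac{\big(w+H^r-(A^r)^2\big)(r\,\cdot)}{\eps_r}
\]
have the following properties, with $C$ independent of $r$.
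\begin{enumerate}[label={\upshape(\roman*)}]
\item $[(v^r)^\even]_1=1$, and $[v^r]_s\le C(s^{k-2}+s^k)$ for all $s>0$.
\item $a^r\to x_n$ and $g^r\to0$ in $C^2_\loc(\R^n)$ as $r\downarrow0$.
\item $\langle v^r\rangle_{k-2,s}\le0$ for all $s>0$.
\end{enumerate}
\end{proposition}
\begin{proof}
In both cases below we take $\eps_r:=[(U-H^r)^\even]_r$. The term of degree $k-2$ in $H^r$ will be $U_{k-2}$, so (iii) follows from \eqref{eq:signs}.

\textbf{Case 1: $M_k<\infty$.} Let $m\in\{k-1,k\}$ be the least index for which $T_{\le m}$ is not a square to order $m$. Lemma \ref{lem:square} gives an even $E\in\HH_m\setminus\{0\}$ such that $T_{\le m}-E$ is a square to order $m$. Let $A^r$ be its root and let $H^r:=U_{\le m}-E$; neither depends on $r$. By Lemma \ref{lem:expansion},
\[
\eps_r=([E]_1+o(1))\,r^m\qquad\text{and}\qquad[U-H^r]_{sr}\le C(sr)^m ,
\]
which gives (i). The function $w+H^r-(A^r)^2$ is smooth and is $O(|x|^{m+1})$, which gives (ii).

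\textbf{Case 2: $M_k=\infty$.} Set
\begin{gather*}
N_r:=\int_{|y|>r}|y|^{2-n-k}\,d\sigma,\qquad b_r:=1+\int_{|y|>r}|y|^{3-n-k}\,d\sigma,\\
h_r:=\int|y|^{2-n}\min\Big\{\frac{r^{k-2}}{|y|^{k-2}},\frac{r^k}{|y|^k}\Big\}\,d\sigma\ \ge\ r^kN_r .
\end{gather*}
For fixed $\rho>0$ and $r<\rho$, the Cauchy--Schwarz inequality gives
\[
b_r\le b_\rho+N_r^{1/2}\Big(\int_{B_\rho}|y|^{4-n-k}\,d\sigma\Big)^{1/2}.
\]
Here $N_r\to\infty$ as $r\downarrow0$, and the last integral tends to $0$ with $\rho$ because $M_{k-2}<\infty$. Since also $r^2N_r\le M_{k-2}$, we obtain
\begin{equation}\label{eq:br}
b_r^2=o(N_r)\qquad\text{and}\qquad rb_r\to0 .
\end{equation}

The polynomial $U_{k-1}$ may not exist, so we use its truncation
\[
U^r_{k-1}:=\int_{|y|>r}G_{k-1}(\cdot,y)\,d\sigma(y),\qquad\|U^r_{k-1}\|\le Cb_r .
\]
By Lemma \ref{lem:square} there is an even $E^r\in\HH_{k-1}$ such that $T_{\le k-2}+w_{k-1}+U^r_{k-1}-E^r$ is a square to order $k-1$. Its root $A^r$ has coefficients $O(b_r)$. Put $H^r:=U_{\le k-2}+U^r_{k-1}-E^r$. Then
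\[
U-H^r=E^r+V^r,\qquad V^r:=\int_{B_r}R_{k-2}(\cdot,y)\,d\sigma(y)+\int_{|y|>r}R_{k-1}(\cdot,y)\,d\sigma(y),
\]
and \eqref{eq:kernel} gives the upper bound
\begin{equation}\label{eq:upper}
[V^r]_{sr}\le C(s^{k-2}+s^k)\,h_r\qquad\text{for all }s>0 .
\end{equation}
For the matching lower bound, note that $H^r$ has no term of degree $k$. By \eqref{eq:positive}, \eqref{eq:identity} and \eqref{eq:signs},
\[
\langle U-H^r\rangle_{k,r}\ge c\,r^k\!\int_{|y|\ge r/2}|y|^{2-n-k}\,d\sigma,\qquad
-\langle U-H^r\rangle_{k-2,r}\ge c\,r^{k-2}\!\int_{B_{r/2}}|y|^{4-n-k}\,d\sigma .
\]
Adding these inequalities gives $\eps_r\ge ch_r>0$. As $E^r$ is even, it follows that $[E^r]_r\le\eps_r+[V^r]_r\le C\eps_r$. Together with \eqref{eq:upper} and the homogeneity of $E^r$, this proves (i).

Finally, $w+H^r-(A^r)^2$ is the sum of $w-w_{\le k-1}$ and of a polynomial whose terms have degrees between $k$ and $2k-4$ and coefficients $O(b_r^2)$. So for each $R>0$ and small $r$,
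\[
\|g^r\|_{C^2(B_R)}\le C_R\frac{b_r^2r^k}{\eps_r}\le C_R\frac{b_r^2}{N_r},\qquad\|a^r-x_n\|_{C^2(B_R)}\le C_R\,rb_r .
\]
Now (ii) follows from \eqref{eq:br}.
\end{proof}

\subsection{Passing to the limit}

\begin{proposition}\label{pro:limit}
Every sequence $r_\ell\downarrow0$ has a subsequence along which $(v^{r_\ell})^\even$ converges weakly in $H^1_\loc(\R^n)$ to an even Signorini solution $q\not\equiv0$. It satisfies
\begin{equation}\label{eq:qgrowth}
[q]_s\le C(s^{k-2}+s^k)\quad\text{and}\quad\langle q\rangle_{k-2,s}\le0\qquad\text{for all }s>0.
\end{equation}
Along this subsequence, every limit point $z$ of points $z_\ell\in\Sigma_{n-1}/r_\ell$ belongs to $\Sigma(q)$, and
\begin{equation}\label{eq:dini}
\int_{L\cap B_1(z)}\frac{|\de_nq(y)|}{|y-z|^n}\,d\mathcal H^{n-1}(y)<\infty .
\end{equation}
\end{proposition}
\begin{proof}
Write $v_\ell,a_\ell,g_\ell$ for the functions of Proposition \ref{pro:doubling} with $r=r_\ell$. Put $\Lambda_\ell:=r_\ell^2/\eps_{r_\ell}$ and $u_\ell:=u(r_\ell\,\cdot)/\eps_{r_\ell}$. Then
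\begin{equation}\label{eq:decomposition}
0\le u_\ell=\Lambda_\ell a_\ell^2+v_\ell+g_\ell\qquad\text{in }B_{1/r_\ell}.
\end{equation}
In this ball the measure $\nu_\ell:=-\Delta v_\ell\ge0$ is supported in $\{u_\ell=0\}$. By \eqref{eq:decomposition}, locally uniformly,
\begin{equation}\label{eq:twosigns}
v_\ell\le o(1)\ \text{ on }\{u_\ell=0\},\qquad v_\ell\ge-o(1)\ \text{ on }\{a_\ell=0\}.
\end{equation}

\textbf{Step 1. Compactness.} The functions $v_\ell$ are bounded in $L^1_\loc$. Testing with a cutoff, we see that the measures $\nu_\ell$ have locally bounded mass. By \eqref{eq:twosigns} and Lemma \ref{lem:sup}, the $v_\ell$ are bounded in $L^\infty_\loc$. They are then bounded in $H^1_\loc$, by Caccioppoli's inequality
\[
\int\eta^2|\nabla v_\ell|^2\le2\int\eta^2v_\ell\,d\nu_\ell+4\int v_\ell^2|\nabla\eta|^2 .
\]
Along a subsequence, $v_\ell\to v$ weakly in $H^1_\loc$, strongly in $L^2_\loc$, and strongly in $L^2(\de B_s)$ for each $s$. Also $\nu_\ell\to\nu:=-\Delta v$ weakly as measures. Thus $q:=v^\even$ satisfies $[q]_1=1$ and \eqref{eq:qgrowth}.

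\textbf{Step 2. The limit problem.} Since $u=x_n^2+o(|x|^2)$, the sets $\{u_\ell=0\}$ accumulate only on $L$. So $v$ is superharmonic in $\R^n$ and harmonic off $L$. Treating positive and negative parts separately, we get
\[
\int\nabla v\cdot\nabla\psi\ge0\quad\text{for all compactly supported $\psi\in H^1$ with $\psi\ge0$ on $L$.}
\]
The maps $\Phi_\ell(x):=(x',a_\ell(x))$ tend to the identity in $C^1_\loc$, so $v_\ell\circ\Phi_\ell^{-1}\to v$ weakly in $H^1_\loc$. By \eqref{eq:twosigns} these functions are at least $-o(1)$ on $L$. Hence $v\ge0$ on $L$. For every cutoff $\eta\ge0$, lower semicontinuity and \eqref{eq:twosigns} give
\[
\int\nabla v\cdot\nabla(\eta v)\le\liminf_\ell\int\nabla v_\ell\cdot\nabla(\eta v_\ell)=\liminf_\ell\int\eta v_\ell\,d\nu_\ell\le0 .
\]
Let $\varphi\in H^1$ have compact support, with $v+\varphi\ge0$ on $L$. Choose $\eta=1$ on its support and write $\varphi=\eta(v+\varphi)-\eta v$. The last two displays show that $v$ satisfies \eqref{eq:signorini}. The odd part of $v$ is harmonic by reflection, so $q$ has the same Laplacian and the same trace on $L$ as $v$. Hence $q$ is a Signorini solution, and $\nu=2|\de_nq|\,\mathcal H^{n-1}|_L$.

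\textbf{Step 3. Nearby singular points.} Passing to a further subsequence, let $z_\ell\to z$. Then $z\in L$. By superharmonicity and \eqref{eq:twosigns}, $\fint_{B_s(z_\ell)}v_\ell\le v_\ell(z_\ell)\le o(1)$. So $\fint_{B_s(z)}q\le0$ for all $s>0$, and therefore $q(z)=0$. We claim that
\[
I_\ell:=\int_{B_1(z_\ell)}|y-z_\ell|^{-n}\,d\nu_\ell(y)
\]
is bounded. By lower semicontinuity, the claim implies \eqref{eq:dini}. This forces $\de_nq(z)=0$, because $\de_nq$ is continuous. The tangential derivatives vanish as well, since $z$ minimizes $q$ on $L$. So $z\in\Sigma(q)$, and only the claim remains to be proved.

Each $I_\ell$ is finite, since $r_\ell z_\ell\in\Sigma_{n-1}=\Sigma^2$. In $B_1$, the function $v_\ell(z_\ell+\cdot)$ is the sum of a harmonic function and of the potential of the measure $\nu_\ell(z_\ell+\cdot)|_{B_1}$. By Step 1 the harmonic part is bounded in $L^1(B_1)$, so its derivatives at $0$ are bounded. The measure has moment $M_2$ equal to $I_\ell$. By Theorem \ref{thm:caffarelli}(iv), for large $\ell$ it is supported in the cone $\{\operatorname{dist}(y,L_\ell)\le\delta_2|y|\}$ around the hyperplane $L_\ell:=\{p_{r_\ell z_\ell}=0\}$. We apply Lemma \ref{lem:expansion} and \eqref{eq:signs}, with $L_\ell$ in place of $L$. They show that $v_\ell$ has an expansion of order $2$ at $z_\ell$, whose linear and quadratic terms $Y_1,Y_2$ satisfy
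\[
\|Y_1\|\le C(1+I_\ell),\qquad\fint_{\de B_1\cap L_\ell}Y_2\ge cI_\ell-C .
\]
Now expand \eqref{eq:decomposition} at $z_\ell$. The linear term of $u_\ell$ is zero and $|\nabla a_\ell(z_\ell)|\to1$, so
\[
\Lambda_\ell|a_\ell(z_\ell)|\le C(1+I_\ell).
\]
The quadratic term of $u_\ell$ vanishes on $L_\ell$. That of $a_\ell^2$ is $(\nabla a_\ell(z_\ell)\cdot h)^2+a_\ell(z_\ell)\,D^2a_\ell(z_\ell)h\cdot h$, and $D^2a_\ell(z_\ell)\to0$. Averaging the quadratic terms over $\de B_1\cap L_\ell$, we find
\[
0\ge-\Lambda_\ell|a_\ell(z_\ell)|\,|D^2a_\ell(z_\ell)|+cI_\ell-C\ge(c-o(1))I_\ell-C .
\]
This proves the claim.
\end{proof}

\section{The size of \texorpdfstring{$\Sigma\setminus\Sigma^\infty$}{the exceptional set} and the geometry of \texorpdfstring{$\Sigma^\infty$}{its complement}}\label{sec:size}

\subsection{The size of \texorpdfstring{$\Sigma^{k-2}\setminus\Sigma^k$}{the exceptional sets}}

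\begin{corollary}\label{cor:dimension}
For every even $k\ge4$ we have $\dimH(\Sigma^{k-2}\setminus\Sigma^k)\le n-2$.
\end{corollary}
\begin{proof}
Normalize $u$ at any point of this set. By Proposition \ref{pro:limit} and Lemma \ref{lem:sigmaq}, the hypothesis of Lemma \ref{lem:federer} holds there with $K=\Sigma(q)$ and $\beta=n-2$.
\end{proof}

\begin{corollary}\label{cor:plane}
Let $n=2$ and let $k\ge4$ be even. Every point of $\Sigma^{k-2}\setminus\Sigma^k$ is isolated in $\Sigma_1$. In particular, there are at most countably many such points.
\end{corollary}
\begin{proof}
Normalize $u$ at such a point, and suppose that $x_\ell\in\Sigma_1\setminus\{0\}$ tend to $0$. Proposition \ref{pro:limit} with $r_\ell=|x_\ell|$ gives a solution $q$ and a point $z\in\Sigma(q)$ with $|z|=1$ satisfying \eqref{eq:dini}.

Put $\zeta=x_1+ix_2$. The function $\phi:=\de_1q-i\de_2q$ is holomorphic in the upper half-plane and continuous up to $L=\R$. On $\R$ we have $\im\phi\ge0$. Where $\im\phi>0$, the function $q|_\R$ attains its minimum value $0$, so $\re\phi=0$. Hence $F:=\phi^2$ is real on $\R$ and extends to an entire function. By \eqref{eq:qgrowth}, Lemma \ref{lem:sup} and the rescaled estimate of Proposition \ref{pro:signorini}(i),
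\[
q(0)=0\qquad\text{and}\qquad|F(\zeta)|\le C\big(|\zeta|^{2k-6}+|\zeta|^{2k-2}\big).
\]
So $F$ is a nonzero polynomial of degree at most $2k-2$, with a zero of order $m\ge2k-6$ at the origin.

Near $0$ we write $\phi=\gamma\zeta^{m/2}(1+O(|\zeta|))$ with $\gamma\ne0$. The conditions $\im\phi\ge0$ and $q\ge q(0)$, on the two sides of the origin, give
\[
\re\gamma\ge0,\qquad\im\gamma\ge0,\qquad\re(i^m\gamma)\le0,\qquad\im(i^m\gamma)\ge0 .
\]
If $m=2k-5$, then $i^m=-i$ and these force $\gamma=0$. If $m=2k-6$, then $i^m=-1$ and $\gamma>0$. In that case $q=\frac{\gamma}{k-2}\re\zeta^{k-2}+O(|\zeta|^{k-1})$, so $\langle q\rangle_{k-2,s}>0$ for small $s$, contrary to \eqref{eq:qgrowth}. Therefore $m\ge2k-4$.

We also have $F(z)=0$. If this zero were simple, then on one side of $z$ we would have $F<0$ and $|\de_2q(y)|\ge c|y-z|^{1/2}$, contrary to \eqref{eq:dini}. Counting degrees, we conclude that $\phi=\alpha\zeta^{k-2}(\zeta-z)$ for some $\alpha\neq0$. Since $\im\phi\ge0$ on both sides of $z$, the constant $\alpha$ is real. But then
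\[
0=q(z)-q(0)=\alpha\int_0^zt^{k-2}(t-z)\,dt\ne0,
\]
a contradiction.
\end{proof}

\subsection{The geometry of \texorpdfstring{$\Sigma^\infty$}{the smooth part}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Sigma^\infty$ be as in Definition \ref{def:sigmak}. The set $\Sigma\setminus\Sigma^\infty$ is the union of $\Sigma\setminus\Sigma_{n-1}$ and of the sets $\Sigma^{k-2}\setminus\Sigma^k$ for $k=4,6,\dots$. So (i) follows from Theorem \ref{thm:caffarelli}(iii) and Corollaries \ref{cor:dimension} and \ref{cor:plane}.

\emph{Expansions.} For $x\in\Sigma^\infty$, let $P_{m,x}$ be the expansion of order $m$ of $u$ at $x$. Apply Proposition \ref{pro:uniform} with the even integer $k\in\{m+1,m+2\}$, and undo the normalization \eqref{eq:rescale}. This gives \eqref{eq:expansion} and a bound for the coefficients of $P_{m,x}$. Since $k-1\le m+1$, the constants have the stated dependence. Uniqueness is clear, so (iii) holds. By \eqref{eq:T}, $P_{m+2,x}$ differs by a harmonic polynomial from the Taylor polynomial of a smooth solution of $\Delta w=f$. This proves the first part of (iv).

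\emph{Closedness.} Let $x_\ell\in\Sigma^\infty$ tend to $x\in B_1$. Then $x\in\Sigma_{n-1}$. Fix an even $k$. By Proposition \ref{pro:uniform} the integrals $\int_{\{u=0\}}|y-x_\ell|^{2-n-k}\,dy$ are bounded, so the corresponding integral at $x$ is finite by Fatou's lemma. By the same proposition and Lemma \ref{lem:square}(i), the polynomials $P_{k,x_\ell}$ and their roots have bounded coefficients. Along a subsequence, $P_{k,x_\ell}$ therefore converges to a square to order $k$. Passing to the limit in \eqref{eq:expansion} shows that this is the expansion of order $k$ of $u$ at $x$. Thus $x\in\Sigma^k$ for every even $k$.

\emph{Smoothness.} Let $K\subseteq\Sigma^\infty$ be compact and let $x,y\in K$ be close. By \eqref{eq:expansion}, the polynomial $P_{m,x}(\cdot-x)-P_{m,y}(\cdot-y)$ is bounded by $C|x-y|^{m+1}$ in $B_{|x-y|}(x)$. By scaling and equivalence of norms on polynomials,
\[
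|\de^\alpha P_{m,x}(0)-\de^\alpha P_{m,y}(x-y)|\le C|x-y|^{m+1-|\alpha|}\qquad\text{for }|\alpha|\le m .
\]
Also, $P_{m,x}$ is the truncation of $P_{m+1,x}$. These are Whitney's conditions, so (iv) is proved. Whitney's extension theorem \cite[Theorem I]{W34} now provides $F\in C^\infty(\R^n)$ whose Taylor polynomials at each $x\in K$ are the $P_{m,x}$.

Given $x_\circ\in\Sigma^\infty$, take $K=\Sigma^\infty\cap\overline{B_d(x_\circ)}$ with $d$ small, and let $e$ be a unit normal to $\{p_{x_\circ}=0\}$. Then $K\subseteq\{\de_eF=0\}$ and $\de_{ee}F(x_\circ)=f(x_\circ)\neq0$. By the implicit function theorem, $\{\de_eF=0\}$ is a $C^\infty$ hypersurface near $x_\circ$. This proves (ii).
\end{proof}

\appendix
\section{Uniformity of the second order expansion}\label{sec:appendix}
We recall how Theorem \ref{thm:caffarelli}(iv), with the stated dependence on $f$, follows from parts (i) and (ii). The argument is that of Weiss \cite{W99} and Monneau \cite{M03}; see also \cite[Appendix A]{FZ25}.

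By scaling, assume $x=0\in\Sigma$ and $d=1/2$. Let $p\ge0$ be any quadratic form with $\Delta p=f(0)$. For $r\le1/2$ put
\[
v:=r^{-2}u(r\,\cdot)-p,\qquad\dot v:=x\cdot\nabla v-2v,\qquad J(r):=\int_{\de B_1}v^2,\qquad W(r):=\int_{B_1}|\nabla v|^2-2J(r).
\]
Integration by parts gives
\[
rW'=2\int_{\de B_1}\dot v^2-2\int_{B_1}\dot v\,\Delta v,\qquad rJ'=2W+2\int_{B_1}v\,\Delta v .
\]
Almost everywhere on the contact set, $\dot v=0$ and $v\Delta v=f(0)p\ge0$. Elsewhere $|\Delta v|\le Cr$ and $|v|+|\dot v|\le C$. So $W'\ge-C$. Moreover $W(0^+)=0$, because $p_0-p\in\HH_2$. Hence
\begin{equation}\label{eq:monneau}
W(r)\ge-Cr\qquad\text{and}\qquad J'(r)\ge-C .
\end{equation}

Suppose that no uniform $\omega$ exists. Then there are solutions $u_\ell$, with $f_\ell\ge\mu$ bounded in $C^{0,1}$ and with $0$ a singular point of blow-up $p_\ell$, and radii $r_\ell\downarrow0$, such that
\[
\inf_\ell\ \max_{\de B_1}\big|r_\ell^{-2}u_\ell(r_\ell\,\cdot)-p_\ell\big|>0 .
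\]
By part (i) we may assume that $f_\ell\to f$ uniformly and $u_\ell\to u$ in $C^1(\overline{B_{1/2}})$. Here $u$ is a solution with right hand side $f$, and $0\in\de\{u>0\}$. The first inequality in \eqref{eq:monneau}, with $p=f_\ell(0)|x|^2/(2n)$, passes to the limit. At a regular point we would have $W(0^+)=-f(0)\int_{B_1\cap\{e\cdot x<0\}}p<0$. So $0$ is singular for $u$; call its blow-up $p_\infty$.

Let $J_\ell$ correspond to $u_\ell$ and $f_\ell(0)p_\infty/f(0)$, and let $J$ correspond to $u$ and $p_\infty$. By \eqref{eq:monneau}, for each small $\rho>0$,
\[
\limsup_\ell\ \max\{J_\ell(0^+),J_\ell(r_\ell)\}\le J(\rho)+C\rho .
\]
Letting $\rho\downarrow0$, we see that both $p_\ell$ and $r_\ell^{-2}u_\ell(r_\ell\,\cdot)$ tend to $p_\infty$ in $L^2(\de B_1)$. These functions are uniformly Lipschitz, so the convergence is uniform. This is a contradiction.

\end{document}
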